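\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Mloc}{M^{\operatorname{loc}}}

\begin{document}

\begin{center}
{\LARGE A single-scale proof of the minimax rate of the Gaussian\\[4pt] sequence model under convex constraints}

\bigskip
{\large Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
We give a short proof of Neykov's theorem that the minimax risk of the Gaussian sequence model over a bounded convex set $K$ has the order $\eps^{*2}\wedge\diam(K)^2$, where
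\begin{align*}
\eps^*=\sup\big\{\eps:\eps^2\le\sigma^2\log\Mloc(\eps)\big\}
\end{align*}
and $\log\Mloc$ is the local entropy of $K$. A pigeonhole argument shows that the chords of $K$ of length $\eps$ point in at most $\Mloc(\eps)^2$ well separated directions. An estimator which fits the data in these directions is then rate optimal by the triangle inequality. No pairwise tests, trees of packings or peeling are needed, and $K$ need not be bounded or closed. A weighted version of the estimator does not depend on $\sigma$. This confirms Neykov's conjecture that the variance need not be known when $K$ is unbounded.
\end{abstract}

\section{Introduction}

Suppose that we observe $Y=\mu+\xi$, where $\xi\sim N(0,\sigma^2\mathbb{I}_n)$ with $\sigma>0$, and $\mu$ is an unknown point of a known nonempty convex set $K\subset\RR^n$. We study the minimax risk
\begin{align*}
R(K)=\inf_{\hat\nu}\sup_{\mu\in K}\EE_\mu\|\hat\nu(Y)-\mu\|^2,
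\end{align*}
where $\hat\nu$ ranges over the Borel maps from $\RR^n$ to $\RR^n$. \citet{neykov} determined $R(K)$ up to absolute constants in terms of the local entropy of $K$. The difficult half of that theorem is the upper bound. In this paper we derive it from one counting lemma, the triangle inequality, and the usual bound on the maximum of finitely many Gaussian variables.

The earlier proofs known to us discretize the set of possible \emph{means}. A net of all of $K$ can have many more points than a local packing, and for this reason the argument has to pass through a sequence of scales. We discretize the directions of the possible \emph{errors} instead. The error of an estimator with values in $K$ is a chord of $K$, that is, an element of $K-K$. By convexity, a chord longer than $\eps$ can be shortened to length $\eps$ without changing its direction. Thus the chords of length exactly $\eps$ account for the errors of all larger sizes at once, and it only remains to count their directions.

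\subsection{Related Literature}

The use of local entropy in estimation originates with \citet{lecam} and \citet{birge83}. The estimator of \citet{neykov} descends an infinite tree of local packings, and its analysis accumulates the errors of pairwise tests over the levels. \citet{prasadan} add a pruning step to the tree, and extend the theorem to star-shaped sets and corrupted samples. As \citet[Section 5]{pathak} point out, that paper also supplies a correction to the original argument. With Gaussian noise, both tree estimators work without knowledge of $\sigma$ when $K$ is bounded, and both require it when $K$ is unbounded.

The simplest earlier route that we know is least squares over a net of $K$ whose mesh is tuned to $\sigma$. See \citet{birge06} for the general theory, and \citet{pathak} for the rate optimality of this estimator in the present setting. Its standard analysis has four steps. One proves that the local entropy is monotone, counts the net points in balls of growing radii by induction, bounds the probability that a given distant point is selected, and sums these bounds over shells around $\mu$. In our proof a single injection (Lemma \ref{lem:chords}) and a single Gaussian maximum take the place of these steps.

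Several of the ideas below are borrowed. Fitting finitely many linear statistics in the uniform norm is the minimum distance method of \citet{yatracos}. For convex signal sets it is the \emph{polyhedral estimate} of \citet{juditsky}, who prove near optimality for structured classes such as ellitopes. Lemma \ref{lem:chords} is a packing analogue of the inequality of \citet{rogers} for the volume of $K-K$. It rests on their observation that $K\cap(K+z)$ contains a homothetic copy of $K$ when $z$ is a shortened chord. The lower bound uses the standard $\chi^2$ variant of Fano's method \citep[see, e.g.,][Chapter 2]{tsybakov}, and the logarithmic weights of Section \ref{sec:unknown} are a familiar device for Gaussian maxima \citep[see, e.g.,][Chapter 2]{talagrand}. What we believe to be new is Lemma \ref{lem:chords} and its use to obtain the minimax rate for every convex set. No result of the works cited here is assumed in our proofs.

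\subsection{Organization}

Section \ref{sec:main} contains the entire proof of the minimax rate, for bounded and unbounded sets together. Section \ref{sec:example} applies the argument to symmetrization. Section \ref{sec:unknown} removes the dependence of the estimator on $\sigma$, and Section \ref{sec:discussion} describes the limits of the method.

\subsection{Notation}

The Euclidean norm and inner product are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$, and $B(\theta,r)$ is the closed ball with center $\theta$ and radius $r$. We write $K-K=\{x-y:x,y\in K\}$ and $d=\diam(K)\in[0,\infty]$. The symbols $\vee$ and $\wedge$ stand for maximum and minimum, and logarithms are natural. A $\delta$-packing of a set $S$ is a subset whose distinct points are more than $\delta$ apart. A bounded set $S$ has a finite maximal $\delta$-packing, and every point of $S$ lies within distance $\delta$ of such a packing.

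\section{Main Results}\label{sec:main}

Like the theorem of \citet{neykov}, our results involve a sufficiently large absolute constant $c$. Any $c>8$ will do, and we fix one from now on.

\begin{definition}[Local Entropy]
For $\eps>0$, let $\Mloc(\eps)$ be the largest cardinality of an $\eps/c$-packing of $B(\theta,\eps)\cap K$, over all $\theta\in K$. The local entropy of $K$ is $\log\Mloc(\eps)$. With the convention $\sup\emptyset=0$, put
\begin{align}\label{eq:epsstar}
\eps^*=\sup\big\{\eps>0:\eps^2\le\sigma^2\log\Mloc(\eps)\big\}.
\end{align}
\end{definition}

Comparing volumes shows that these packings have at most $(1+2c)^n$ points. Hence a largest one exists and $\eps^*$ is finite.

\subsection{Lower Bound}

Working with second moments of likelihood ratios lets us treat packings of all sizes together, so that sets of small diameter need no separate argument.

\begin{lemma}\label{lem:lower}
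If $\eps>0$ and $\eps^2\le\sigma^2\log\Mloc(\eps)$, then $R(K)\ge\eps^2/(80c^2)$.
\end{lemma}

\begin{proof}
Put $M=\Mloc(\eps)$, so that $M\ge2$. Take $\theta\in K$ and an $\eps/c$-packing $\theta_1,\ldots,\theta_M$ of $B(\theta,\eps)\cap K$, and let $\mu_i=(\theta+\theta_i)/2\in K$. For any estimator $\hat\nu$, the events $A_i=\{\|\hat\nu-\mu_i\|\le\eps/(4c)\}$ are disjoint. The likelihood ratios $L_i=d\PP_{\mu_i}/d\PP_\theta$ satisfy $\EE_\theta L_i^2=\exp(\|\mu_i-\theta\|^2/\sigma^2)\le M^{1/4}$. By the Cauchy--Schwarz inequality,
\begin{align*}
\sum_i\PP_{\mu_i}(A_i)=\EE_\theta\sum_iL_i\mathbf{1}_{A_i}\le\Big(\sum_i\EE_\theta L_i^2\Big)^{1/2}\Big(\sum_i\PP_\theta(A_i)\Big)^{1/2}\le M^{5/8}.
\end{align*}
So some $i$ has $\PP_{\mu_i}(A_i)\le M^{-3/8}\le 2^{-3/8}<4/5$, and the risk at this $\mu_i$ is at least $\frac15(\frac{\eps}{4c})^2$.
\end{proof}

\subsection{Upper Bound}

We first count the directions of chords. The difficulty is that the chords may be scattered over $K$, whereas $\Mloc$ sees one ball at a time. To bring them together, we shrink every chord halfway towards every point of a global packing. The size of this packing then cancels.

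\begin{lemma}[Counting Chords]\label{lem:chords}
Let $\eps>0$, and let $U$ be a finite set of unit vectors with pairwise distances at least $1$. If $\eps U\subset K-K$, then $|U|\le\Mloc(\eps)^2$.
\end{lemma}

\begin{proof}
Assume $U\neq\emptyset$ and put $M=\Mloc(\eps)$. For each $u\in U$ fix $x_u,y_u\in K$ with $x_u-y_u=\eps u$. Let $K_0\subset K$ be the convex hull of these finitely many points, and let $P$ be a maximal $\eps/2$-packing of $K_0$. For each $q\in P$, use a maximal $\eps/c$-packing to partition $B(q,\eps)\cap K$ into at most $M$ cells of diameter at most $2\eps/c<\eps/4$.

Given $(u,p)\in U\times P$, consider the points
\begin{align*}
a=\frac{p+x_u}{2},\qquad b=\frac{p+y_u}{2}
\end{align*}
of $K_0$, which satisfy $a-b=\eps u/2$. Choose $q\in P$ with $\|b-q\|\le\eps/2$. Then both $a$ and $b$ lie in $B(q,\eps)\cap K$. Label $(u,p)$ by $q$, the cell containing $a$, and the cell containing $b$. There are at most $|P|M^2$ labels.

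Suppose that $(u',p')$, with points $a',b'$, has the same label. Then $\|a-a'\|$ and $\|b-b'\|$ are less than $\eps/4$. Hence $\frac\eps2\|u-u'\|\le\|a-a'\|+\|b-b'\|<\frac\eps2$, which forces $u=u'$. In turn $\|p-p'\|=2\|b-b'\|<\eps/2$, which forces $p=p'$. The labeling is therefore injective, and $|U||P|\le|P|M^2$.
\end{proof}

We now define the estimator. Fix $\eps>0$, let $U$ be a maximal $1$-packing of the set of unit vectors $u$ with $\eps u\in K-K$, and consider the seminorm
\begin{align*}
\|z\|_U=\max_{u\in U}|\langle u,z\rangle|,
\end{align*}
taken to be zero if $U$ is empty. Let $\hat\nu$ be the first term of a fixed dense sequence in $K$ for which
\begin{align}\label{eq:estimator}
\|Y-\hat\nu\|_U\le\inf_{\nu\in K}\|Y-\nu\|_U+\eps/2.
\end{align}
Each term satisfies \eqref{eq:estimator} on a closed set of values of $Y$, and these sets cover $\RR^n$. Thus $\hat\nu$ is well defined and Borel measurable.

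\begin{theorem}\label{thm:upper}
For every $\mu\in K$ we have $\EE_\mu\|\hat\nu-\mu\|^2\le2\eps^2+320\,\sigma^2\log\Mloc(\eps)$.
\end{theorem}

\begin{proof}
Let $z=\hat\nu-\mu\in K-K$. By \eqref{eq:estimator} and the triangle inequality, $\|z\|_U\le2\|\xi\|_U+\eps/2$. If $\|z\|>\eps$, then $\eps z/\|z\|\in K-K$, because $K-K$ is convex and contains $0$. So some $u\in U$ is within distance $1$ of $z/\|z\|$, which means that $\|z\|\le2\langle u,z\rangle$. Whether or not $\|z\|>\eps$, we conclude that
\begin{align}\label{eq:pathwise}
\|z\|\le\eps+4\|\xi\|_U.
\end{align}
If $U$ is empty we are done. Otherwise $K$ has two points at distance $\eps$, so $M=\Mloc(\eps)\ge2$, and Lemma \ref{lem:chords} gives $2e|U|\le8M^2\le M^5$. By the union bound,
\begin{align*}
\EE\|\xi\|_U^2\le\int_0^\infty\Big(1\wedge2|U|e^{-t/(2\sigma^2)}\Big)dt=2\sigma^2\log(2e|U|)\le10\,\sigma^2\log M.
\end{align*}
The claim follows, since $\|z\|^2\le2\eps^2+32\|\xi\|_U^2$ by \eqref{eq:pathwise}.
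\end{proof}

The two bounds combine to give the main theorem of \citet{neykov}, along with its extension to unbounded sets.

\begin{theorem}\label{thm:main}
For every nonempty convex set $K\subset\RR^n$ and every $\sigma>0$,
\begin{align*}
\frac{\eps^{*2}}{80c^2}\le R(K)\le(322\,\eps^{*2})\wedge d^2.
\end{align*}
In particular, $R(K)$ equals $\eps^{*2}\wedge d^2$ up to absolute constant factors.
\end{theorem}

\begin{proof}
For the lower bound, take the supremum over $\eps$ in Lemma \ref{lem:lower}. If $\eps>\eps^*$, then $\sigma^2\log\Mloc(\eps)<\eps^2$ by \eqref{eq:epsstar}, and Theorem \ref{thm:upper} gives $R(K)\le322\,\eps^2$. Now let $\eps\downarrow\eps^*$. Finally, an estimator with values in $K$ has risk at most $d^2$.
\end{proof}

\section{Example: Symmetrization}\label{sec:example}

The set $U$ depends on $K$ only through $K-K$. As a result, the computation of minimax rates reduces to the case of centrally symmetric sets.

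\begin{corollary}
If $K$ and $K'$ are nonempty convex sets with $K'-K'\subset K-K$, then $R(K')\le CR(K)$, where $C=322\cdot80c^2$. In particular, $R(K)$ and $R(\frac12(K-K))$ agree up to the factor $C$.
\end{corollary}

\begin{proof}
The set $U$ constructed for $K'$ satisfies $\eps U\subset K-K$. Hence the proof of Theorem \ref{thm:upper} for $K'$ goes through with the local entropy of $K$. This gives $R(K')\le322\,\eps^{*2}\le CR(K)$, where $\eps^*$ is computed from $K$. For the last statement, note that $K'=\frac12(K-K)$ has $K'-K'=K-K$.
\end{proof}

\section{Arbitrary Convex Sets with Unknown $\sigma^2$}\label{sec:unknown}

The estimator \eqref{eq:estimator} depends on $\sigma$ through the choice of $\eps$. To serve all values of $\eps$ at once, we list the directions starting from those of the longest chords, and give the later ones less weight.

Assume that $K$ has more than one point, and let $V$ be the linear span of $K-K$. As $K-K$ is convex and symmetric, its gauge $g(z)=\inf\{t>0:z\in t(K-K)\}$ is a seminorm on $V$, and so is continuous. We have $g\le1$ on the closure of $K-K$, and $g(z)<1$ implies $z\in K-K$. Let $S_1$ be the unit sphere of $V$. As long as the compact set $S_j$ is nonempty, choose
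\begin{align*}
u_j\in\operatorname*{argmin}_{u\in S_j}g(u),\qquad S_{j+1}=\{u\in S_j:\|u-u_j\|\ge1\}.
\end{align*}
The $u_j$ have pairwise distances at least $1$, so $S_{m+1}=\emptyset$ for some finite $m$. Define a norm on $\RR^n$ by
\begin{align*}
\|z\|_*^2=\max_{j\le m}\frac{\langle u_j,z\rangle^2}{\log(2j)}+\frac{\|z\|^2}{n},
\end{align*}
and let $\tilde\nu$ be the point of the closure $\overline K$ nearest to $Y$ in this norm. The only role of the last term is to make $\|\cdot\|_*^2$ strongly convex, so that $\tilde\nu$ is unique and hence continuous in $Y$. The construction depends on $K$ alone.

\begin{theorem}\label{thm:unknown}
For every $\sigma>0$ and $\mu\in K$ we have $\EE_\mu\|\tilde\nu-\mu\|^2\le(385\,\eps^{*2})\wedge d^2$.
\end{theorem}

\begin{proof}
The error $z=\tilde\nu-\mu$ lies in the closure of $K-K$, so $\|z\|\le d$ and $g(z)\le1$. The triangle inequality gives $\|z\|_*\le2\|\xi\|_*$. Fix $\eps>\eps^*$ and put $M=\Mloc(\eps)$.

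Suppose that $\|z\|>\eps$, and let $j$ be the last index for which $u=z/\|z\|$ belongs to $S_j$. Then $\|u-u_j\|<1$, so $\|z\|\le2\langle u_j,z\rangle$. For every $i\le j$ we have $u\in S_i$, hence $g(\eps u_i)\le g(\eps u)<1$ and $\eps u_i\in K-K$. Therefore $M\ge2$, and Lemma \ref{lem:chords} gives $2j\le2M^2\le M^3$. It follows that $\|z\|^2\le4\log(2j)\|z\|_*^2\le48\|\xi\|_*^2\log M$. In all cases, then,
\begin{align}\label{eq:pathwise2}
\|z\|^2\le\eps^2+48\,\|\xi\|_*^2\log M.
\end{align}
By the union bound,
\begin{align*}
\EE\max_{j\le m}\frac{\langle u_j,\xi\rangle^2}{\sigma^2\log(2j)}\le4+\sum_{j\ge1}\int_4^\infty2(2j)^{-t/2}\,dt=4+\sum_{j\ge1}\frac{1}{j^2\log(2j)}\le4+\frac{\pi^2}{6\log2}<7,
\end{align*}
so $\EE\|\xi\|_*^2\le8\sigma^2$. Since $\sigma^2\log M<\eps^2$, inequality \eqref{eq:pathwise2} yields $\EE_\mu\|z\|^2\le385\,\eps^2$. Now let $\eps\downarrow\eps^*$.
\end{proof}

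For bounded sets, Theorem \ref{thm:unknown} recovers the adaptivity to $\sigma$ of the tree estimator. For unbounded sets it proves the conjecture stated in the discussion section of \citet{neykov}.

\begin{remark}
Theorems \ref{thm:upper} and \ref{thm:unknown} use only two properties of the noise: $\PP(|\langle u,\xi\rangle|>t)\le2e^{-t^2/(2\sigma^2)}$ for unit vectors $u$ and $t>0$, and $\EE\|\xi\|^2\le n\sigma^2$. Both theorems therefore hold, with the same constants, for centered sub-Gaussian noise with variance proxy $\sigma^2$.
\end{remark}

\section{Discussion}\label{sec:discussion}

We have seen that the minimax rate over a convex set follows from counting the directions of its chords at one length. The Euclidean projection onto $\overline K$ can be far from minimax \citep{chatterjee}, but Theorem \ref{thm:unknown} shows that the projection in a suitable norm, determined by $K$, is rate optimal at every noise level.

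The method has limits. Our estimators solve convex programs, but the number of directions can be exponential in $n$, so we make no claim of computational efficiency. Lemma \ref{lem:chords} uses convexity in full, and does not cover the star-shaped sets of \citet{prasadan}. Lastly, our bounds are uniform over $K$. \citet{neykov} gives a separate result on adaptivity to the local entropy at the true point, and we do not know whether $\tilde\nu$ has that property.

\end{document}
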